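\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{deff}[thm]{Definition}
\newtheorem*{thma}{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}

\title{Every Finite Group is the Fundamental Group of an\\ Asymptotically Conical Calabi-Yau Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A complete Ricci-flat manifold with Euclidean volume growth has finite fundamental group. We show that every finite group occurs, in every sufficiently large complex dimension $n$, for a smooth affine variety with an asymptotically conical K\"ahler metric of holonomy $\SU(n)$. The examples are free quotients of divisor complements in Fano manifolds. These Fano manifolds are abelian covers of complete intersections in toric varieties, and the metrics are obtained from a lower bound for the stability threshold of such complete intersections.
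\end{abstract}
\tableofcontents

\section{Introduction}

In \cite{St} Stenzel constructs a complete Ricci-flat K\"ahler metric on the affine quadric $z_0^2+\dots+z_n^2=1$. It has holonomy $\SU(n)$, it is invariant under $\SO(n+1)$, and at infinity it approaches a cone with smooth link. Suppose that a finite group $G\leq\SO(n+1)$ acts freely on the sphere $S^n$. Then its non-trivial elements fix only the origin of $\C^{n+1}$, which the quadric misses. The quotient is thus an asymptotically conical Calabi-Yau manifold with fundamental group $G$. The groups obtained in this way are very special: all their abelian subgroups are cyclic.
\vspace{4mm}

\noindent By a theorem of Li \cite{Li} and Anderson \cite{An}, the fundamental group of a complete manifold with non-negative Ricci curvature and Euclidean volume growth is finite. It is natural to ask which finite groups belong to asymptotically conical Calabi-Yau manifolds. In complex dimension two, \c{S}uvaina \cite{Su} and Wright \cite{Wr} prove that only cyclic groups do. In higher dimension Conlon and Hein \cite{CH2} classify these manifolds in terms of their asymptotic cone, but this does not say which groups appear. One can realize any finite group by letting it permute the factors of a product. The resulting manifolds, however, are locally reducible and their curvature does not decay. To our knowledge the question has remained open for irreducible manifolds, and also for asymptotically conical ones.
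\vspace{4mm}

\noindent Stenzel's example fits into a construction of Tian and Yau \cite{TY}, refined in \cite{CH}. It produces a Calabi-Yau metric on $X\setminus D$ when $X$ is Fano, $-K_X=\alpha D$ with $\alpha>1$, and $D$ is a smooth K\"ahler-Einstein divisor. There are two difficulties in applying it to our question. First, the classical construction of free actions by Godeaux and Serre \cite{Se} cuts out the fixed loci by equations of high degree, and so leaves the class of Fano varieties. Second, the divisor $D$ has to be K\"ahler-Einstein.
\vspace{4mm}

\noindent In this paper we overcome both difficulties for an arbitrary finite group $G$. We first build a smooth toric variety with an ample line bundle $L$ such that $G$ acts freely on the complement of the zero section. We then repeat its Cox coordinates many times. This operation is known as the wedge construction, or as duplication of weights (see \cite{CP}, and \cite{FHN} for its use in producing Fano varieties). It preserves our freeness property and turns the anticanonical class into a large multiple of $L$. Finally, we take an invariant complete intersection $H$ and use up almost all of its anticanonical class by cyclic covers of bounded degree. Finding K\"ahler-Einstein metrics by means of covers is an idea from \cite{AGP} and \cite{De}. Here it works because the stability threshold of $(H,L)$ tends to infinity with the number of repetitions.
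\vspace{4mm}

\noindent Section \ref{prelim} reduces the problem to four conditions on the pair $(X,D)$. Sections \ref{nec} and \ref{known} contain a necessary condition and the earlier examples. The construction is in Section \ref{new}, and the estimate for the stability threshold is proved in Section \ref{delta}. In Section \ref{list} we deduce the following result.

\begin{thma}
Let $G$ be a finite group. There is an integer $n_0$ such that, for every $n\geq n_0$, there exists a smooth complex affine variety $M$ of dimension $n$ with the following properties:
\begin{itemize}
\item $\pi_1(M)\simeq G$;
\item $M$ carries a complete, asymptotically conical, Ricci-flat K\"ahler metric;
\item the holonomy group and the restricted holonomy group of this metric are both equal to $\SU(n)$.
\end{itemize}
\end{thma}

\section{Preliminaries}\label{prelim}

We work over $\C$. For a line bundle $L$, we write $L\setminus 0$ for the complement of the zero section. A complete Riemannian manifold is \emph{asymptotically conical} if, outside a compact set, it can be identified with the end of a Riemannian cone over a closed manifold in such a way that
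\begin{equation}\label{ac}
|\nabla^j(g-g_0)|=O(r^{-\lambda-j})\qquad\mbox{for some }\lambda>0\mbox{ and all }j\geq0 .
\end{equation}
Here $g_0$ is the cone metric and $r$ is its radius. Such a manifold has Euclidean volume growth, and its curvature tends to zero at infinity. We use the following special case of \cite[Theorem A and Proposition 2.1]{CH}.

\begin{thm}[Tian-Yau, Conlon-Hein]\label{THM:CH}
Let $X$ be a smooth projective $n$-fold and $D$ a smooth ample divisor with $-K_X=(\iota+1)D$, where $\iota\geq1$ is an integer. Fix a K\"ahler-Einstein metric on $D$. Let $g_0$ be the cone metric on $N_D\setminus0$ obtained by pulling back the Calabi ansatz along the covering $N_D\setminus0\to K_D\setminus0$ given by adjunction. Then $X\setminus D$ has a complete Ricci-flat K\"ahler metric, with exact K\"ahler form, which satisfies \eqref{ac} with respect to the normal exponential map of any Hermitian metric on $X$. The holomorphic volume forms, and hence the complex structures, are asymptotic as well. The metric is invariant under all automorphisms of $(X,D)$ that induce isometries of $g_0$.
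\end{thm}

\noindent The radius of $g_0$ is invariant under rotation of the fibres of $N_D$, and it is homogeneous of degree $-\iota/n$ along them \cite[Section 2.2]{CH}.
\vspace{4mm}

\noindent Let $L$ be an ample line bundle on a smooth projective variety $H$ of dimension $d$. Let $v$ be a divisorial valuation on $H$, with log discrepancy $A_H(v)$. Set
$$\vol(L-tv)=\lim_{j\to\infty}\frac{d!}{j^d}\dim\{f\in H^0(H,jL)\,|\,v(f)\geq jt\},$$
$$S_L(v)=\frac1{(L^d)}\int_0^\infty\vol(L-tv)\,dt,\qquad \delta(H,L)=\inf_v\frac{A_H(v)}{S_L(v)} .$$
The number $\delta(H,L)$ is the \emph{stability threshold}. We need the following facts.
\begin{itemize}
\item[(K1)] The function $\vol(L-tv)^{1/d}$ is concave on the interval where it is positive. Moreover, $S_L(v)$ is the limit of the mean of $v/j$ over a basis of $H^0(H,jL)$ adapted to the filtration by $v$ \cite[Sections 2 and 3]{BJ}.
\item[(K2)] If $H$ is toric, the infimum is attained at a torus invariant prime divisor of $H$ \cite[Theorem F]{BJ}.
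\item[(K3)] Let $(H,\Delta)$ be a klt pair with $-(K_H+\Delta)\sim_\Q\iota L$ and $\iota>0$. If $\inf_vA_{H,\Delta}(v)/(\iota S_L(v))>1$, then the pair is uniformly K-stable, hence K-polystable (\cite{Fu}, \cite{BJ}; see \cite[Section 2.2]{LZ}).
\item[(K4)] Let $\pi:D\to H$ be a finite Galois cover, with $D$ a Fano manifold and $K_D=\pi^*(K_H+\Delta)$. If $(H,\Delta)$ is K-polystable, then so is $D$ \cite[Theorem 1.2]{LZ}. In this case $D$ is K\"ahler-Einstein (\cite{CDS}, \cite{Ti}).
\end{itemize}

\noindent Given a finite group $G$, we will look for a smooth projective $n$-fold $X$ with an action of $G$ and a smooth, ample, $G$-stable divisor $D$ such that:
\begin{itemize}
\item[(a)] $G$ acts freely on $X\setminus D$;
\item[(b)] $-K_X=(\iota+1)D$ for an integer $\iota$ with $0<2\iota<n$;
\item[(c)] $N_D$ has degree one on some class in $H_2(D,\Z)$;
\item[(d)] $D$ is K\"ahler-Einstein.
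\end{itemize}

\begin{thm}\label{THM:Quo}
Suppose that $G$ is perfect and that {\rm(a)--(d)} hold. Then, for every subgroup $G'\leq G$, the smooth affine variety $M=(X\setminus D)/G'$ has fundamental group $G'$. It carries an asymptotically conical Ricci-flat K\"ahler metric whose full and restricted holonomy groups are $\SU(n)$.
\end{thm}

\begin{proof}
Put $\widetilde M=X\setminus D$, and let $\Sigma$ be the unit circle bundle of $N_D$. The manifold $D$ is Fano, hence simply connected. By (c), the boundary map $\pi_2(D)=H_2(D,\Z)\to\pi_1(S^1)$ is onto, so $\Sigma$ is simply connected. Since $\widetilde M$ is affine, Morse theory shows that up to homotopy it is obtained from $\Sigma$ by attaching cells of dimension at least $n\geq3$. Thus $\widetilde M$ is simply connected, and $\pi_1(M)\simeq G'$ by (a).
\vspace{2mm}

\noindent By \cite{BM}, the K\"ahler-Einstein metric on $D$ can be chosen $G$-invariant. The covering $N_D\setminus0\to K_D\setminus0$ is defined by the meromorphic volume form with divisor $-(\iota+1)D$. This form is unique up to a scalar and $G$ has no non-trivial characters, so the covering is equivariant. Hence $G$ preserves $g_0$, and therefore also the metric of Theorem \ref{THM:CH}. The action on $N_D\setminus0$ is free. Indeed, if an element fixes a non-zero normal vector at $x\in D$, then linearizing it at $x$ shows that it has fixed points outside $D$. Using the exponential map of an invariant Hermitian metric, we see that $M$ is asymptotic to the cone $(N_D\setminus0)/G'$, whose link is smooth.
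\vspace{2mm}

\noindent We claim that $\widetilde M$ has no non-zero parallel $(2,0)$-form. Suppose that $\sigma$ is one, and let $\nu_t$ be the dilation of the cone by $t$. The forms $t^{-2}\nu_t^*\sigma$ are parallel and have a fixed norm for metrics that converge smoothly to $g_0$ as $t\to\infty$. A subsequence therefore converges to a non-zero parallel $(2,0)$-form $\sigma_0$ on the cone. The Reeb field $\xi=J(r\partial_r)$ satisfies $\nabla\xi=J$, so that
$$\mathcal L_\xi\sigma_0=\sigma_0(J\cdot,\cdot)+\sigma_0(\cdot,J\cdot)=2i\sigma_0 .$$
Up to sign, $(\iota/n)\xi$ generates the rotation of the fibres of $N_D$, which has period $2\pi$. Hence $2\iota/n$ is an integer. This contradicts (b), and the claim follows.
\vspace{2mm}

\noindent In particular $\widetilde M$ is not flat. If it were a non-trivial Riemannian product, both factors would be non-compact, by Euclidean volume growth and Bishop's inequality. Curvature decay would then force both to be flat. So $\widetilde M$ is irreducible, and by Berger's classification its holonomy is $\SU(n)$ or $\Sp(n/2)$. The claim excludes the second case. Finally, the perfect group $G$ acts trivially on the line of parallel $(n,0)$-forms, so the full holonomy group of $M$ is $\SU(n)$ too.
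\end{proof}

\section{Necessary Conditions}\label{nec}

Condition (a) does not mean that there are no fixed points on $X$. Since $X$ is Fano, the holomorphic Lefschetz number of every automorphism is $1$, so every element of $G$ has fixed points. All of them must lie on $D$. As we saw in the previous proof, the stabilizer of each point of $D$ must also act faithfully on the normal line. In particular all stabilizers are cyclic. We give this property a name.

\begin{deff}
Let $G$ act on a smooth projective variety $Z$. A \emph{free polarization} is a $G$-linearized ample line bundle $L$ such that $G$ acts freely on $L\setminus0$.
\end{deff}

\noindent Equivalently, every element $\gamma$ of prime order acts non-trivially on the fibre of $L$ over every fixed point of $\gamma$. Thus (a) forces $N_D$ to be a free polarization of the Fano manifold $D$. Our construction will start from a free polarization.

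\section{Known Examples}\label{known}

\subsection{Quadrics}

The bundle $\cO(1)$ on a projective space is a free polarization exactly when the corresponding representation of $G$ is free away from the origin. This is the situation of the example in the Introduction. There $X$ and $D$ are smooth quadrics, and $M$ is diffeomorphic to the cotangent bundle of the spherical space form $S^n/G$. The group $\Z_2\times\Z_2$ is already excluded.

\subsection{Surfaces and their products}\label{products}

Let $p$ be a prime and $\zeta$ a primitive $p$-th root of unity. The surface $Y_p=\{xy=z^p-1\}$ is simply connected. It has an asymptotically locally Euclidean Ricci-flat K\"ahler metric which is invariant under the free action $(x,y,z)\mapsto(\zeta x,\zeta^{-1}y,\zeta z)$ of $\Z_p$ (see \cite{Su}, \cite{Wr}).
\vspace{4mm}

\noindent If a subgroup $E\leq G$ acts on a variety $Y$, the \emph{coinduced variety} is
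$$\{x:G\to Y\,|\,x(\epsilon\eta)=\epsilon\,x(\eta)\mbox{ for all }\epsilon\in E,\ \eta\in G\},\qquad(\gamma x)(\eta)=x(\eta\gamma).$$
It is a product of $[G:E]$ copies of $Y$. Coinduce $Y_{|C|}$ from each subgroup $C$ of prime order, and take the product over all $C$. Then $G$ acts freely, because evaluation at $1$ maps the product $C$-equivariantly onto $Y_{|C|}$. This is the locally reducible example mentioned in the Introduction.

\section{New Examples}\label{new}

In this section $G$ is any non-trivial finite group. A \emph{toric $G$-variety} is a smooth projective toric variety with an action of $G$ that normalizes the torus.

\subsection{A toric variety with a free polarization}

\begin{thm}\label{THM:Toric}
There exists a toric $G$-variety $Z_0$ with a free polarization $L_0$ whose class in $\Pic(Z_0)$ is primitive.
\end{thm}

\begin{proof}
Consider all pairs of subgroups $C\leq E\leq G$ such that $C$ has prime order $p$ and either $E=C$ or $E\simeq\Z_p\times\Z_p$. For each pair we fix an action of $E$ on $\P^{p-1}$. A generator of $C$ acts as $\diag(1,\zeta,\dots,\zeta^{p-1})$. If $E\neq C$, a chosen element of $E\setminus C$ permutes the coordinates cyclically. These two projective transformations commute and have order $p$, so the action is well defined. The fixed points of $C$ are the $p$ coordinate points, and no element of $E\setminus C$ fixes any of them.
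\vspace{2mm}

\noindent Let $W$ be the product of the corresponding coinduced varieties, and write its points as $x=(x_{E,C})$. It is a product of projective spaces, on which $G$ acts by monomial maps and permutations of the factors. So it is a toric $G$-variety. For a subgroup $B\leq G$ of prime order, put
$$F_B=\{x\in W\,|\,x_{E,C}(\eta)\mbox{ is a coordinate point whenever }\eta^{-1}C\eta=B\}.$$
This is a proper, smooth, torus invariant closed subset. It has three properties.
\begin{itemize}
\item[(i)] $\gamma F_B=F_{\gamma B\gamma^{-1}}$ for all $\gamma\in G$.
\item[(ii)] Every fixed point of $B$ lies on $F_B$. Near such a point, the ideal of $F_B$ is generated by eigenfunctions for non-trivial characters of $B$.
\item[(iii)] If $B'\neq B$ has the same order as $B$ and commutes with it, then no fixed point of $B$ lies on $F_{B'}$.
\end{itemize}
Property (i) is immediate. For (ii), note that if $\eta^{-1}C\eta=B$, the map $x\mapsto x_{E,C}(\eta)$ is equivariant for the isomorphism $B\to C$ given by conjugation. The ideal of $F_B$ is locally generated by the pull-backs of the affine coordinates centred at the coordinate points, and $C$ acts non-trivially on each of these. For (iii), take $E=BB'$, $C=B'$ and $\eta=1$. A fixed point of $B$ on $F_{B'}$ would give a coordinate point fixed by an element of $E\setminus C$.
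\vspace{2mm}

\noindent Apply functorial principalization \cite[Chapter 3]{Ko} to the product of the ideals of all the $F_B$. This is a sequence of blow-ups which makes the ideal invertible, and whose centres are smooth and invariant under every automorphism preserving the ideal. So we obtain a toric $G$-variety $Z_1$ with an equivariant morphism to $W$. Since the product is invertible on $Z_1$, so is the ideal $J_B\subset\cO_{Z_1}$ generated by the ideal of each $F_B$. By (i), the ideal
$$J_p=\prod_{|B|=p}J_B$$
is $G$-stable, hence it is a $G$-linearized line bundle.
\vspace{2mm}

\noindent Let $\gamma$ have order $p$ and fix $y\in Z_1$. We claim that $\gamma$ acts non-trivially on the fibre of $J_p$ at $y$. Put $B=\langle\gamma\rangle$, and group the factors $J_{B'}$ of $J_p$ according to the orbits of $B$, acting by conjugation on the subgroups of order $p$.
\begin{itemize}
\item Suppose that the orbit of $B'$ has length $p$. If $u$ generates $J_{B'}$ at $y$, the product over the orbit is generated by the invariant function $\prod_{i=0}^{p-1}(\gamma^i)^*u$.
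\item Suppose that $B'\neq B$ is normalized by $B$. Then it commutes with $B$, because its automorphism group has order $p-1$. By (iii), $J_{B'}$ is the unit ideal near $y$.
\item By (ii), $J_B$ is generated at $y$ by eigenfunctions with eigenvalues different from $1$. As it is invertible, one of them suffices.
\end{itemize}
Multiplying these generators proves the claim.
\vspace{2mm}

\noindent For each prime $p$ dividing $|G|$, let $c_p$ be the product of the other primes dividing $|G|$. Choose a $G$-linearized ample bundle $P$ on $Z_1$. For large $j$ the bundle
$$L_1=P^{\otimes j|G|}\otimes\bigotimes_pJ_p^{\otimes c_p}$$
is ample. At a fixed point, an element of order $p$ acts non-trivially on the factor $J_p^{\otimes c_p}$ and trivially on all the others. So $L_1$ is a free polarization. To make it primitive, take $Z_0=Z_1\times\P^1$ and $L_0=L_1\boxtimes\cO(1)$, with the trivial action on the second factor.
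\end{proof}

\subsection{Repeating the Cox coordinates}\label{repeat}

Let $D_\rho$, for $\rho\in R$, be the torus invariant prime divisors of $Z_0$. Put $Q=\Hom(\Pic(Z_0),\C^*)$, and let $\chi$ be the character of $Q$ given by $L_0$. By \cite{Cox}, $Z_0=U/Q$. Here $Q$ acts on $\C^R$ with weights $[D_\rho]$, the open set $U$ is the $\chi$-semistable locus, and the action on $U$ is free. The complement of $U$ has codimension at least two.
\vspace{4mm}

\noindent For a vector $m=(m_\rho)_{\rho\in R}$ of positive integers, let $V(m)=\bigoplus_\rho\C^{m_\rho}$, where $Q$ acts on the summand $\C^{m_\rho}$ with weight $[D_\rho]$. The \emph{support} of $w\in V(m)$ is the set of those $\rho$ for which $w_\rho\neq0$. For a torus action, semistability and stabilizers depend only on the weights occurring in a vector. Therefore the $\chi$-semistable locus $U(m)$ consists of the vectors whose support is that of a point of $U$, and $Q$ acts freely on it. Its complement again has codimension at least two. Hence
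$$Z(m)=U(m)/Q$$
is a smooth projective toric variety of dimension $\sum m_\rho-\dim Q$, with Picard group $\Pic(Z_0)$. The character $\chi$ defines a primitive ample line bundle $L$ on $Z(m)$. The sections of $jL$ are the polynomials of weight $j\chi$ on $V(m)$, and
\begin{equation}\label{can}
-K_{Z(m)}=\sum_\rho m_\rho[D_\rho].
\end{equation}
Note that $G$ permutes $R$, since it normalizes the torus of $Z_0$.

\begin{lem}\label{LEM:Repeat}
If $m$ is $G$-invariant, then $G$ acts on $Z(m)$ and $L$ is a free polarization.
\end{lem}

\begin{proof}
An element $\gamma\in G$ acts on $Z_0$ as an automorphism of the fan followed by a translation. So it lifts to a monomial transformation $\hat\gamma$ of $\C^R$ which preserves $U$ and normalizes $Q$. The pairs $(\gamma,\hat\gamma)$ form an extension $\widehat G$ of $G$ by $Q$. The pull-back of $L_0$ to $U$ is trivial, and all units on $U$ are constant. Hence $\widehat G$ acts on the second factor of this pull-back $U\times\C$ through a character extending $\chi$.

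Write $\hat\gamma(e_\rho)=\lambda_\rho e_{\gamma\rho}$ in the standard basis of $\C^R$. The rule $\hat\gamma(e_{\rho,i})=\lambda_\rho e_{\gamma\rho,i}$ defines an action of $\widehat G$ on $V(m)$ which preserves $U(m)$. With the same character, we obtain an action of $G$ on $L=(U(m)\times\C)/Q$.

Suppose that $\gamma$ fixes a point of $L\setminus0$. Then some lift $\hat\gamma$ fixes a point $(w,1)\in U(m)\times\C$. The support of $w$ is a union of cycles of $\gamma$, and the product of the $\lambda_\rho$ along each of these cycles is $1$. So $\hat\gamma$ also fixes a vector $u\in\C^R$ with the same support. This vector lies in $U$, and $\hat\gamma$ fixes $(u,1)$. Since $L_0$ is a free polarization, $\gamma=1$.
\end{proof}

\noindent Some multiple of the ample class $L_0$ is a combination of all the $[D_\rho]$ with positive integer coefficients. Summing over $G$, we find a $G$-invariant vector $a=(a_\rho)$ of positive integers and an integer $k>0$ such that $\sum a_\rho[D_\rho]=kL_0$. Put $|a|=\sum a_\rho$. By \eqref{can}, for every $\ell\geq1$ we have
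$$\dim Z(\ell a)=\ell|a|-\dim Q,\qquad-K_{Z(\ell a)}=\ell kL .$$
From now on $Z_0$, $L_0$, $a$, $k$ and $e=|G|$ are fixed.

\subsection{The pair $(X,D)$}\label{pair}

Let $n$ be large. Define integers $\ell,q,s,\iota$ by
\begin{align*}
n-1+\dim Q&=\ell|a|-q,&1&\leq q\leq|a|,\\
\ell k-qe&=s(e-1)+\iota,&1&\leq\iota\leq e-1 .
\end{align*}
As $n$ tends to infinity so do $\ell$ and $s$, whereas $q$ and $\iota$ stay bounded. We may therefore assume that $s\geq1$, $\ell\geq2|a|$ and $n\geq2e\geq4$. The variety $Z=Z(\ell a)$ has dimension $n-1+q$.
\vspace{4mm}

\noindent The linear system $H^0(Z,eL)^G$ has no base points. Indeed, an ample bundle on a smooth projective toric variety is globally generated. So, given a point, some section $f$ of $L$ vanishes nowhere on its orbit, and then the invariant section $\prod_{\gamma\in G}\gamma^*f$ does not vanish at the point. By Bertini's Theorem we can choose
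$$f_1,\dots,f_q,\ h_1,\dots,h_s\in H^0(Z,eL)^G$$
whose zero loci form a simple normal crossing divisor. Put
$$Y=\{f_1=\dots=f_{q-1}=0\},\qquad H=Y\cap\{f_q=0\},$$
with $Y=Z$ if $q=1$. These are smooth and connected, of dimension $n$ and $n-1$. Inside the total space of $L^{\oplus(s+1)}$ over $Y$, with fibre coordinates $t_0,\dots,t_s$, define
$$X=\{t_0^e=f_q,\ t_1^e=h_1,\ \dots,\ t_s^e=h_s\},\qquad D=X\cap\{t_0=0\}.$$

\begin{lem}\label{LEM:abc}
The variety $X$ is a smooth projective $n$-fold with an action of $G$, and $D$ is a smooth, ample, $G$-stable divisor. Conditions {\rm(a)}, {\rm(b)} and {\rm(c)} hold.
\end{lem}

\begin{proof}
By the normal crossing condition, $X\to Y$ and $D\to H$ are towers of cyclic covers, each totally ramified along a smooth ample divisor. Hence $X$ and $D$ are smooth and connected. The bundle $\cO_X(D)$ is the pull-back of $L$ by a finite map, so it is ample. The group acts because all the sections are invariant. The map $t_0:X\setminus D\to L\setminus0$ is equivariant, so (a) follows from Lemma \ref{LEM:Repeat}.

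By adjunction and the Hurwitz formula,
$$-K_X=\big(\ell k-(q-1)e-(s+1)(e-1)\big)D=(\iota+1)D .$$
As $2\iota<2e\leq n$, this gives (b).

Since $L$ is primitive in $\Pic(Z)=H^2(Z,\Z)$, it has degree one on a class in $H_2(Z,\Z)$. To prove (c), we show that $H_2(D,\Z)\to H_2(Z,\Z)$ is onto. The map $H_2(H,\Z)\to H_2(Z,\Z)$ is onto by the Lefschetz hyperplane theorem. At each step of the tower $D\to H$, the base has dimension at least three. By the same theorem, the second homology of the branch divisor maps onto that of the base. The branch divisor lifts to the cover, so each step is onto on $H_2$.
\end{proof}

\subsection{The K\"ahler-Einstein metric on $D$}

\begin{lem}\label{LEM:d}
Condition {\rm(d)} holds for all sufficiently large $n$.
\end{lem}

\begin{proof}
Let $\Theta$ be the divisor $\sum_i\{h_i=0\}$ on $H$, and put $\Delta=(1-\frac1e)\Theta$. The cover $\pi:D\to H$ is Galois with group $(\Z_e)^s$, and
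$$K_D=\pi^*(K_H+\Delta),\qquad-(K_H+\Delta)\sim_\Q\iota L .$$
Since $\Theta$ has simple normal crossings, $(H,\Theta)$ is log canonical. For every divisorial valuation $v$ we thus have
$$A_{H,\Delta}(v)=\frac1eA_H(v)+\Big(1-\frac1e\Big)A_{H,\Theta}(v)\geq\frac1eA_H(v).$$
This bound does not depend on the number $s$ of covers. Theorem \ref{THM:Delta} below gives a constant $c>0$, independent of $n$, with $\delta(H,L)\geq c\ell$. Hence
$$\inf_v\frac{A_{H,\Delta}(v)}{\iota S_L(v)}\geq\frac{\delta(H,L)}{e\iota}\geq\frac{c\ell}{e^2},$$
which exceeds $1$ for large $n$. We conclude by (K3) and (K4).
\end{proof}

\section{On the Stability Threshold of Complete Intersections in $Z(m)$}\label{delta}

We compare a complete intersection with a toric variety of the same dimension, by means of a linear projection. The polytope of $L_0$ is bounded. So there is an integer $\tau\geq1$ such that every monomial of weight $j\chi$ on $\C^R$ has degree at most $j\tau$ in each variable. Consequently, for every $m$, a monomial of weight $j\chi$ on $V(m)$ has total degree at most $j\tau$ in the variables of each block $\C^{m_\rho}$. In this section $m$ need not be $G$-invariant.

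\begin{lem}\label{LEM:ToricDelta}
We have $\delta(Z(m),L)\geq\min_\rho m_\rho/\tau$.
\end{lem}

\begin{proof}
By (K2) it suffices to consider the order of vanishing $v$ along a coordinate hyperplane, which has log discrepancy $1$. Suppose that the coordinate belongs to the block $\C^{m_\rho}$. The monomials of weight $j\chi$ form a basis adapted to $v$. By symmetry, the $m_\rho$ coordinates of the block have the same mean exponent in these monomials. This mean is therefore at most $j\tau/m_\rho$, and (K1) gives $S_L(v)\leq\tau/m_\rho$.
\end{proof}

\begin{lem}\label{LEM:Degree}
Suppose that $m'$ is obtained from $m$ by lowering one entry $m_\rho\geq2$ by one. Let $d=\dim Z(m)$, and let $L'$ be the polarization of $Z(m')$. Then
$$(L^d)\leq\frac{d\tau}{m_\rho-1}\,(L'^{\,d-1}).$$
\end{lem}

\begin{proof}
Counting monomials, we get
$$h^0(Z(m),jL)=\sum_b\prod_{\rho'\in R}\binom{b_{\rho'}+m_{\rho'}-1}{m_{\rho'}-1},$$
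where $b$ runs over the exponents of the monomials of weight $j\chi$ on $\C^R$. The ratio between a summand for $m$ and the corresponding one for $m'$ is
$$\frac{b_\rho+m_\rho-1}{m_\rho-1}\leq\frac{j\tau}{m_\rho-1}+1 .$$
Now compare the leading coefficients of the two Hilbert polynomials.
\end{proof}

\begin{thm}\label{THM:Delta}
Put $\kappa=(2e|a|\tau)^{|a|}$. Let $\ell\geq2|a|$ and $1\leq q\leq|a|$. If $H\subset Z(\ell a)$ is a positive-dimensional transverse intersection of $q$ members of $|eL|$, then
$$\delta(H,L)\geq\frac{\ell}{8\kappa\tau}.$$
\end{thm}

\begin{proof}
Put $m=\ell a$ and $d=\dim H$. Let $f_1,\dots,f_q$ be the equations of $H$, regarded as polynomials on $V(m)$. Fix a divisorial valuation $v$ on $H$, a closed point $x$ in the closure of its centre, and a lift $w\in U(m)$ of $x$.
\vspace{2mm}

\noindent We first construct the projection. By transversality, the differential of $(f_1,\dots,f_q)$ at $w$ is onto. Choose $q$ coordinate vectors on whose span it is an isomorphism, and let $q_\rho$ be the number of them in the block $\C^{m_\rho}$. Note that $q_\rho\leq q<m_\rho$. For general subspaces $K_\rho\subset\C^{m_\rho}$ of dimension $q_\rho$, the differential is still an isomorphism on $K=\bigoplus K_\rho$, and $w_\rho\notin K_\rho$ whenever $w_\rho\neq0$. We identify $V(m)/K$ with $V(m')$, where
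$$m'_\rho=m_\rho-q_\rho\geq\ell/2 .$$
The projection $V(m)\to V(m')$ is $Q$-equivariant and does not change the support of $w$. Its restriction to $\{f_1=\dots=f_q=0\}$ is \'etale at $w$. It therefore induces a rational map
$$\phi:H\dashrightarrow Z'=Z(m')$$
which is defined and \'etale in a neighbourhood of $x$. On this neighbourhood $\phi^*L'\simeq L$, where $L'$ is the polarization of $Z'$. The neighbourhood contains the generic point of the centre of $v$. Hence the restriction $v'$ of $v$ to $\C(Z')$ is a divisorial valuation with
\begin{equation}\label{disc}
A_{Z'}(v')=A_H(v).
\end{equation}

\noindent Next we compare the degrees $V=(L|_H^{\,d})$ and $V'=(L'^{\,d})$. The number $V$ is $e^q$ times the degree of $(Z(m),L)$. We pass from $m$ to $m'$ by applying Lemma \ref{LEM:Degree} $q$ times. At each step the dimension is at most $\ell|a|$ and the denominator is at least $\ell/2$. Thus
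\begin{equation}\label{deg}
V\leq e^q(2|a|\tau)^qV'\leq\kappa V' .
\end{equation}

\noindent A section $f$ of $jL'$ is a polynomial of weight $j\chi$ on $V(m')$. So its pull-back is a global section of $jL$ on $H$, and $v(\phi^*f)=v'(f)$. For every $t\geq0$ we obtain an injection
$$\frac{H^0(Z',jL')}{\{v'\geq jt\}}\hookrightarrow\frac{H^0(H,jL)}{\{v\geq jt\}} .$$
Put $u(t)=\vol(L-tv)/V$ and $\bar u(t)=\vol(L'-tv')/V'$. Letting $j\to\infty$ and using \eqref{deg}, we find
$$1-u(t)\geq\frac{1-\bar u(t)}{\kappa}.$$
The function $\bar u$ is non-increasing and its integral is $S_{L'}(v')$. So at $t_0=2S_{L'}(v')$ we have $\bar u(t_0)\leq1/2$, and hence $u(t_0)\leq1-1/(2\kappa)$. By (K1), $\log u$ is concave where $u>0$, and $u(0)=1$. It follows that $u(it_0)\leq u(t_0)^i$ for all integers $i\geq1$. Therefore
$$S_L(v)=\int_0^\infty u(t)\,dt\leq t_0\sum_{i\geq0}\Big(1-\frac1{2\kappa}\Big)^i=4\kappa\,S_{L'}(v').$$
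Together with \eqref{disc} and Lemma \ref{LEM:ToricDelta}, this yields
$$\frac{A_H(v)}{S_L(v)}\geq\frac{\delta(Z',L')}{4\kappa}\geq\frac{\ell}{8\kappa\tau}.$$
The projection depends on $v$, but the last bound does not.
\end{proof}

\section{List of the Manifolds Obtained}\label{list}

\begin{proof}[Proof of the Theorem of the Introduction]
Embed the given group $G$ in an alternating group $\widetilde G$ on at least five letters, which is perfect. Carry out the construction of Section \ref{new} for $\widetilde G$. By Lemmas \ref{LEM:abc} and \ref{LEM:d}, for every sufficiently large $n$ we obtain an $n$-dimensional pair $(X,D)$ satisfying (a)--(d). By Theorem \ref{THM:Quo}, the variety $M=(X\setminus D)/G$ has the required properties.
\end{proof}

\noindent Combined with the theorem of Li and Anderson, this shows that a group is the fundamental group of an asymptotically conical manifold with holonomy $\SU(n)$, for some $n$, if and only if it is finite. The table compares the new manifolds with those of Section \ref{known}. All of them are complete, K\"ahler and Ricci-flat, with Euclidean volume growth. The last column records whether they are asymptotically conical.

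\begin{center}
\begin{tabular}{|l|l|c|c|}\hline
Universal cover & $\pi_1$ & Restricted holonomy & Conical \\ \hline\hline
ALE surface & cyclic & $\SU(2)$ & yes \\ \hline
affine quadric & space form group & $\SU(n)$ & yes \\ \hline
product of $j>1$ surfaces & any finite group & $\SU(2)^j$ & no \\ \hline
$X\setminus D$ of Section \ref{pair} & any finite group & $\SU(n)$ & yes \\ \hline
\end{tabular}
\end{center}

\noindent We have not tried to make $n_0$ small. The method also says nothing about compact manifolds with holonomy $\SU(n)$, since it depends on placing the fixed points in the divisor at infinity.

\end{document}
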